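\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\newtheorem{mainquestion}[maintheorem]{Question}

\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\NAb}{\mathrm{NAb}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title[Direct factors of arbitrary finite groups]{The modular isomorphism problem and direct factors of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

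\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p$ and let $G$ be any finite group. We prove that every tensor factor of the principal block of $kG$ is again a principal block. For odd $p$, and for many groups when $p=2$, we describe all the tensor factorizations in terms of $G$. This extends Garc\'ia-Lucas' theorem on abelian direct factors from $p$-groups to finite groups with $O_{p'}(G)=1$, and it reduces the isomorphism problem for principal blocks to indecomposable groups. An example shows that a restriction at $p=2$ is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $p>0$. The \emph{modular isomorphism problem} asks whether a finite $p$-group $G$ can be recovered from the algebra $kG$. There are counterexamples for $p=2$ \cite{GLMdR}, and the many positive results are surveyed in \cite{Mar}. For an arbitrary finite group the natural object is the principal block $\Lambda_G$ of $kG$; see \cite{NS} for the isomorphism problem for blocks. This algebra is determined by $kG$, and it does not change if $G$ is replaced by $G/O_{p'}(G)$. It is all of $kG$ if $G$ is a $p$-group or, more generally, if $G$ is $p$-constrained and $O_{p'}(G)=1$.

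One way to simplify these problems is to remove direct factors. Write $G=\Ab(G)\times\NAb(G)$, with $\Ab(G)$ abelian and as large as possible. Extending the elementary abelian case \cite{MSS}, Garc\'ia-Lucas \cite[Theorem A]{GL} proved for $p$-groups and $k=\mathbb F_p$ that $kG$ determines $\Ab(G)$ and $k\NAb(G)$. Sakurai \cite{Sak} removed the restriction on $k$, by proving unique tensor factorization for split local algebras. Tensor factorizations of $kG$ were shown to come from $G$ for abelian $p$-groups by Carlson and Kov\'acs \cite{CK}, and for $p$-groups over $\mathbb F_p$ with one factor commutative in \cite{GLdRS}. All these results use that $kG$ is local. Here we treat arbitrary finite groups.

Call a finite group $G$ \emph{admissible} if $O_{p'}(G)=1$ and, in case $p=2$, either $G$ is $2$-constrained or $G$ has no subgroup of index $2$. Thus $G/O_{p'}(G)$ is admissible for every $G$ if $p$ is odd, and for every solvable or perfect $G$ if $p=2$.

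\begin{maintheorem}\label{thmA}
Let $G$ and $H$ be admissible finite groups. Then
\[
kG\cong kH\qquad\text{if and only if}\qquad k\NAb(G)\cong k\NAb(H)\quad\text{and}\quad \Ab(G)\cong\Ab(H).
\]
The same holds with every group algebra replaced by its principal block.
\end{maintheorem}

Non-abelian factors can be removed too. For this we need a slight extension of the notion of direct product. A \emph{$p$-decomposition} of $G$ is an embedding of $G$ as a subdirect product of $X=X_1\times\dots\times X_n$ such that
\[
O_{p'}(X)=1,\qquad O^{p'}(X)\le G,\qquad X=G\,C_X(P),
\]
where $P$ is a Sylow $p$-subgroup of $G$. The $p$-fusion system of $G$ is then the product of those of the $X_i$. We say that $G\ne1$ is \emph{$p$-indecomposable} if no $p$-decomposition of $G$ has two non-trivial factors. If $G$ is $p$-constrained or generated by $p$-elements, then $G=X$ (Lemma \ref{pdec}). In general $G$ may be smaller: take $p=3$, $X_1=X_2=\mathrm{SL}_2(32)\rtimes C_5$, and the group of pairs with equal images in $C_5$.

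\begin{maintheorem}\label{thmB}
Let $G$ and $H$ be admissible finite groups. Then $\Lambda_G\cong\Lambda_H$ if and only if there are $p$-decompositions $G\le X_1\times\dots\times X_n$ and $H\le Y_1\times\dots\times Y_n$, with $p$-indecomposable factors, such that $\Lambda_{X_i}\cong\Lambda_{Y_i}$ for all $i$.

If each of $G$ and $H$ is $p$-constrained or generated by $p$-elements, this means that their indecomposable direct factors have pairwise isomorphic principal blocks.
\end{maintheorem}

The special case of $p$-groups answers \cite[Question E]{GL} over every field. Both theorems follow from a description of the tensor factors of principal blocks.

\begin{maintheorem}\label{thmC}
Let $G$ be a finite group and let $A_1,\dots,A_n$ be $k$-algebras.
\begin{enumerate}
\item If $\Lambda_G\cong A_1\otimes\dots\otimes A_n$, then there are finite groups $X_i$ such that $A_i\cong\Lambda_{X_i}$ and the Sylow $p$-subgroups of $G$ and $X_1\times\dots\times X_n$ are isomorphic.
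\item If $G$ is admissible, then $\Lambda_G\cong A_1\otimes\dots\otimes A_n$ if and only if there is a $p$-decomposition $G\le X_1\times\dots\times X_n$ with $A_i\cong\Lambda_{X_i}$ for all $i$.
\end{enumerate}
\end{maintheorem}

For instance, at every prime, the principal block of a simple group has no non-trivial tensor factorization. The same holds for the group algebra of a directly indecomposable $p$-group, as asked in \cite[Section 5]{CK}. The extra condition at $p=2$ cannot be dropped from Theorems \ref{thmB} and \ref{thmC}(2), nor from the block version of Theorem \ref{thmA}.

\begin{mainproposition}\label{propD}
Let $p=2$ and let $G=A_6\rtimes C_4$, where a generator of $C_4$ acts as a transposition. Then $G$ is directly indecomposable, but $\Lambda_G\cong\Lambda_{A_6\times C_4}$.
\end{mainproposition}

Our method starts from an isomorphism of algebras, and it leaves the following open.

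\begin{mainquestion}
Does Theorem \ref{thmB} hold with Morita equivalences in place of isomorphisms? Is there a version of Theorem \ref{thmC} for non-principal blocks?
\end{mainquestion}

Section \ref{sec:prelim} collects the known results that we use. In Section \ref{sec:split} we put a tensor factorization in a position where every group element is a pure tensor, so that it passes to centralizers and to certain quotients. Section \ref{sec:focal} shows by induction that the focal subgroup then decomposes; this part uses the classification of finite simple groups. The main results are deduced in Section \ref{sec:direct}.

\section{Notation and preliminaries}\label{sec:prelim}

Groups are finite, algebras are finite dimensional, and $P$ is a Sylow $p$-subgroup of $G$. We write $E(G)$ for the product of the components of $G$. A group with $O_{p'}(G)=1$ is $p$-constrained if and only if $E(G)=1$, that is, $C_G(O_p(G))\le O_p(G)$. A subgroup $U\le P$ is \emph{strongly closed} if every element of $P$ that is $G$-conjugate to an element of $U$ lies in $U$.

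Let $\eps$ be the augmentation of $kG$ and $I(G)$ its kernel. Let $\tau(w)$ be the coefficient of $1$ in $w\in kG$, and let $\widehat X$ be the sum of a subset $X\subseteq G$. A \emph{trace} on an algebra $R$ is a linear form that vanishes on the span $[R,R]$ of the elements $xy-yx$. If $s$ is a symmetrizing form of $R$, the traces are the forms $x\mapsto s(zx)$ with $z\in Z(R)$.

We use the following facts on the principal block $\Lambda_G=b_GkG$; see \cite{Lin}. Its center is local with residue field $k$, the idempotent $b_G$ is supported on $p'$-elements, and the kernel of $G\to\Lambda_G^\times$ is $O_{p'}(G)$. When this kernel is trivial we regard $G$ as a subgroup of $\Lambda_G^\times$. If $O^p(G)\le N\trianglelefteq G$, then $b_N=b_G$. If $N$ is a central $p$-subgroup, then $\Lambda_G/I(N)\Lambda_G=\Lambda_{G/N}$. An indecomposable quotient of $kG$ through which $\eps$ factors is a quotient of $\Lambda_G$.

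For a $kG$-module $V$ and a $p$-subgroup $Q$, let $\Br_Q\colon V^Q\to V(Q)$ be the Brauer map. We write $V(x)$ and $\Br_x$ if $Q=\GEN x$. For $kG$ under conjugation, $\Br_Q$ is truncation to $kC_G(Q)$, and Brauer's third main theorem says that $\Lambda_G(Q)=\Lambda_{C_G(Q)}$. This algebra is $kZ(Q)$ if $Z(Q)$ is a Sylow $p$-subgroup of $C_G(Q)$. The case $Q=P$ shows that $\tau(b_G)\neq0$.

We also need the theory of $p$-permutation modules \cite{Bro}. Such a module $V$ has a $P$-stable basis, and the $Q$-fixed basis elements give a basis of $V(Q)$ for $Q\le P$. Hence the Brauer construction on these modules is transitive and commutes with tensor products. Suppose that $k$ is algebraically closed. Then $V$ lifts to a $p$-permutation lattice in characteristic $0$, and the vectors fixed by any subgroup lift to fixed vectors. If $V$ is indecomposable with vertex $Q$, then $V(Q_1)\ne0$ exactly when $Q_1$ is conjugate to a subgroup of $Q$. If moreover $V$ contains a $G$-fixed vector $v\neq0$, the same subgroups $Q_1$ are those with $\Br_{Q_1}(v)\ne0$, and $V$ is the \emph{Scott module} of vertex $Q$. This is the unique indecomposable summand in a decomposition of $k[G/Q]$ on which the augmentation is non-zero. It is trivial if and only if $Q$ is a Sylow subgroup.

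\begin{proposition}[Alperin \cite{Alp}, Dade \cite{Dad}]\label{AD}
If $O^{p'}(X)\le G\le X$, then $\dim\Lambda_X=|X:GC_X(P)|\dim\Lambda_G$. If $X=GC_X(P)$, then $\Lambda_X\cong\Lambda_G$.
\end{proposition}
\begin{proof}
Put $N=O^{p'}(X)$. By the cited results, $\Lambda_X$ is a crossed product of $\Lambda_N$ with $X/NC_X(P)$, and $\Lambda_G$ is a crossed product of $\Lambda_N$ with $G/NC_G(P)$. This gives the dimension. If $X=GC_X(P)$, then $\Lambda_X$ is spanned by the image of $G$, so it is a quotient of $\Lambda_G$.
\end{proof}

\begin{lemma}\label{pdec}
Let $G\le X=X_1\times\dots\times X_n$ be a $p$-decomposition. Then $\Lambda_G\cong\bigotimes_i\Lambda_{X_i}$, and replacing a factor $X_i$ by a $p$-decomposition of it gives a $p$-decomposition of $G$. If $G$ is $p$-constrained or generated by $p$-elements, then $G=X$. If $G$ is admissible, then so are the $X_i$.
\end{lemma}
\begin{proof}
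The first sentence follows from Proposition \ref{AD} and the definition. If $G$ is $p$-constrained, then $E(X)\le O^{p'}(X)\le G$ is trivial, so $C_X(P)\le P$ and $X=G$. If $G$ is generated by $p$-elements, then so are its quotients $X_i$, and $X=O^{p'}(X)=G$. The last assertion is now clear.
\end{proof}

The next proposition gathers the deeper group theory that we need.

\begin{proposition}\label{groups}
Let $O_{p'}(G)=1$.
\begin{enumerate}
\item A $p$-element of $G$ that commutes with none of its other conjugates is central.
\item $C_{\mathrm{Aut}(G)}(P)$ is $p$-nilpotent and has abelian Sylow $p$-subgroups.
\item If $G$ is admissible, $x\in Z(P)$ and $x^q=1$, then there is $c\in Z(G)$ with $c^q=1$ and $xc^{-1}\in G'$.
\item Let $G$ be non-abelian simple. If $P$ is abelian, then every non-trivial strongly closed subgroup contains $\Omega_1(P)$. If $P$ is non-abelian and has a strongly closed subgroup $1<U<P$, then $Z(P)\le P'$ and $N_G(P)$ acts irreducibly and non-trivially on $Z(P)$.
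\end{enumerate}
\end{proposition}
\begin{proof}
(1) is the $Z_p^*$-theorem \cite{Gla66a,GR}; see \cite[Theorem 3.1]{GGLN} for elements of any $p$-power order.

(2) is \cite[Theorem 1]{Gla66b} for $p=2$. For odd $p$, the $p$-elements of $C_{\mathrm{Aut}(G)}(P)$ are inner by \cite[Theorem 1.1]{GGLN}. So they are induced by $Z(P)$, and they are central in $C_{\mathrm{Aut}(G)}(P)$.

(3) We use the transfer argument of \cite{GGLN,GLy}. If $P\le G'$, take $c=1$. Otherwise put $N=G$ if $G$ is $p$-constrained, and $N=N_G(J(P))$ if not, where $J(P)$ is the Thompson subgroup. In the latter case $p$ is odd. In both cases $Z(P)$ lies in an abelian normal $p$-subgroup of $N$. A suitable power $c$ of $\prod_{g\in P\backslash N}x^g$ is centralized by $N$ and satisfies $c^q=1$ and $xc^{-1}\in G'$. For odd $p$, an element of $Z(P)$ centralized by $N_G(J(P))$ is conjugate to no other element of $P$ \cite[Theorem 14.4]{Gla71}. So $c\in Z(G)$ by (1).

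(4) By Foote \cite{Foo} for $p=2$ and Flores and Foote \cite{FF} for odd $p$, a strongly closed subgroup $1<U<P$ exists only in two situations. In the first, $P$ is homocyclic and $U$ has the same rank as $P$. In the second, $G$ is one of the following: $\mathrm{PSU}_3(p^n)$; $\mathrm{Sz}(2^n)$ with $p=2$; ${}^2G_2(3^n)$, $G_2(r)$ with $3\nmid r$, $J_2$ or $J_3$ with $p=3$; $Co_2$, $Co_3$, $HS$ or $McL$ with $p=5$; $J_4$ with $p=11$. In these groups $Z(P)\le P'$, and $Z(P)$ is the smallest non-trivial strongly closed subgroup. By Burnside's fusion lemma every $N_G(P)$-invariant subgroup of $Z(P)$ is then strongly closed, so the action is irreducible. It is non-trivial by (1).
\end{proof}

\section{Splittings of the principal block}\label{sec:split}

Write $\Lambda=\Lambda_G$ and $b=b_G$. If $\Lambda=A\otimes B$ for subalgebras $A$ and $B$, we have homomorphisms $\alpha=\mathrm{id}\otimes\eps\colon\Lambda\to A$ and $\beta=\eps\otimes\mathrm{id}\colon\Lambda\to B$, which we also regard as defined on $kG$. We call the factorization a \emph{splitting} of $G$ if
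\[
gb=\alpha(g)\beta(g)\qquad\text{for all }g\in G.
\]
Equivalently, every $gb$ is a pure tensor.

\begin{lemma}\label{trace}
Let $\phi\colon kG\to R$ be an algebra homomorphism with $\dim R\le\dim\Lambda$. If $t(\phi(\widehat G))\ne0$ for some trace $t$ on $R$, then $\phi$ induces an isomorphism $\Lambda\to R$.
\end{lemma}
\begin{proof}
We have $t(\phi(w))=\tau(zw)$ for some $z\in Z(kG)$. Then $z\ker\phi=0$, and $\eps(z)=\tau(z\widehat G)\neq0$. So $zb$ is a unit of $\Lambda$, and $\ker\phi\subseteq(1-b)kG$. Now compare dimensions.
\end{proof}

\begin{proposition}\label{straight}
If $\Lambda\cong A\otimes B$, then $G$ has a splitting with factors isomorphic to $A$ and $B$.
\end{proposition}
\begin{proof}
Let $\Lambda=A\otimes B$. The space $\{w\in\Lambda: vw=\eps(v)w\text{ for all }v\in\Lambda\}$ is spanned by $\widehat G$, and it is the tensor product of the analogous spaces for $A$ and $B$. Hence
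\begin{equation}\label{sigma}
\widehat G=\sigma_A\sigma_B,
\end{equation}
where $\sigma_A\in Z(A)$ and $\sigma_B\in Z(B)$ span those spaces. The forms $s_A(x)=\tau(x\sigma_B)$ and $s_B(y)=\tau(\sigma_Ay)$ are symmetrizing forms of $A$ and $B$. Since $g\sigma_B=\alpha(g)\sigma_B$ and $g\sigma_A=\beta(g)\sigma_A$,
\[
\sum_{g\in G}s_A(\alpha(g^{-1}))\,s_B(\beta(g))=\sum_{g\in G}\tau(g^{-1}\sigma_B)\,\tau(g\sigma_A)=\tau(\sigma_A\sigma_B)=1 .
\]
By Lemma \ref{trace}, the map $g\mapsto\alpha(g^{-1})\otimes\beta(g)$ induces an isomorphism $\Lambda\to A^{\mathrm{op}}\otimes B$. The projections of this new factorization are $g\mapsto\alpha(g^{-1})$ and $\beta$. Applying the same argument to it, we find that $g\mapsto\alpha(g)\otimes\beta(g)$ induces an isomorphism $\Lambda\to A\otimes B$.
\end{proof}

From now on we fix a splitting $\Lambda=A\otimes B$ and put
\[
N_A=\{g\in G:\beta(g)=1\},\qquad N_B=\{g\in G:\alpha(g)=1\}.
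\]
These normal subgroups consist of the elements that lie in $A$ and in $B$, and $N_A\cap N_B=O_{p'}(G)$. The algebras $A$ and $B$ are symmetric and have local centers. Since $A$ is a quotient of $\Lambda_{\alpha(G)}$, we have $O_{p'}(\alpha(G))=1$. Every statement has a counterpart with $A$ and $B$ interchanged.

Conjugation by $G$ preserves $A$ and $B$. They are direct summands of $\Lambda$ for this action, so they are $p$-permutation modules. Therefore, for every $p$-subgroup $Q$,
\[
\Lambda_{C_G(Q)}=A(Q)\otimes B(Q)
\]
is a splitting of $C_G(Q)$. Its projections are $\alpha_Q(g)=\Br_Q(\alpha(g))$ and $\beta_Q(g)=\Br_Q(\beta(g))$. We write $\alpha_x$ and $\beta_x$ if $Q=\GEN x$.

\begin{lemma}\label{modules}
Let $k$ be algebraically closed, and regard $A$ and $B$ as $kG$-modules by conjugation.
\begin{enumerate}
\item Every $kG$-homomorphism $A\to B$ vanishes on $[A,A]$ and has image in $Z(B)$.
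\item For every conjugacy class $\KK$ there are $z\in Z(A)$ and $z'\in Z(B)$ with $\widehat\KK b=zz'$.
\item If $A$ is not local, then it has a non-trivial Scott summand.
\item If $A$ and $B$ have Scott summands with vertices $Q\le Q_1$ respectively, then $Q_1$ is a Sylow subgroup of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The form $s_A$ identifies $\mathrm{Hom}_{kG}(A,B)$ with $(A\otimes B)^G=Z(\Lambda)=Z(A)\otimes Z(B)$. So each homomorphism has the form $x\mapsto\sum_i s_A(z_ix)z_i'$ with $z_i$ and $z_i'$ central.

(2) Lift $A$ and $B$ to $p$-permutation lattices $\tilde A$ and $\tilde B$. By Nakayama's lemma, $(\tilde A\otimes\tilde B)^G=\tilde A^G\otimes\tilde B^G$. Take $x\in\KK$, and lift $\alpha(x)$ and $\beta(x)$ to $C_G(x)$-fixed vectors $v$ and $v'$. The tensor $w=\sum_{g\in G/C_G(x)}gv\otimes gv'$ lifts $\widehat\KK b$ and lies in $\tilde A^G\otimes\tilde B^G$. Averaging its first factor over $G$ in characteristic $0$ gives
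\[
w=\Big(\frac1{|G|}\sum_{g\in G}gv\Big)\otimes\sum_{g\in G/C_G(x)}gv'.
\]
So $w$ has rank at most $1$, and so has its reduction.

(3) Suppose that all Scott summands of $A$ are trivial. Then $Z(A)=A^G$ is a direct summand of $A$, so every linear form on $Z(A)$ extends to a trace on $A$. Hence $s_A$ is non-degenerate on the local algebra $Z(A)$, whose socle is therefore one-dimensional. The characters of the simple $A$-modules are linearly independent, and each has the form $x\mapsto s_A(zx)$ with $z$ in that socle. So $A$ has only one simple module, the trivial one.

(4) Let $V$ and $V_1$ be the two summands. The composite $V\to k[G/Q]\to k[G/Q_1]\to V_1$ is not killed by the augmentation of $k[G/Q_1]$, and by (1) its image is $G$-fixed. So $k[G/Q_1]$ has a fixed vector of non-zero augmentation, and $p\nmid|G:Q_1|$.
\end{proof}

Call $M\trianglelefteq G$ \emph{split} if $\alpha(m)-1\in I(M)\Lambda$ for all $m\in M$. With $I_A=\alpha(I(M)\Lambda)$ and $I_B=\beta(I(M)\Lambda)$, this means that
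\[
I(M)\Lambda=I_A\otimes B+A\otimes I_B.
\]
In this case $G/M$ has a splitting, whose factors are the blocks of $A/I_A$ and $B/I_B$ that contain the trivial module. Clearly, normal subgroups of $G$ contained in $N_A$ or in $N_B$ are split, and so are their products.

\begin{lemma}\label{commutator}
For every $N\trianglelefteq G$, the subgroup $M=[N,G]$ is split.
\end{lemma}
\begin{proof}
Work modulo $I(M)\Lambda$, where every $n\in N$ is central. The element $\alpha(n)$ commutes with $B$. It equals $n\beta(n)^{-1}$, so it also commutes with $A$. Hence $\alpha([n,g])=1$ for all $g\in G$.
\end{proof}

\begin{lemma}\label{derived}
Let $k$ be algebraically closed. If $\Lambda$ has a commutative quotient of dimension greater than $1$, then there is a proper subgroup $G_0\ge G'$ for which $\Lambda_{G_0}=\alpha(kG_0)\otimes\beta(kG_0)$ is a splitting.
\end{lemma}
\begin{proof}
Write $R^{\mathrm{ab}}$ for the largest commutative quotient of an algebra $R$. A homomorphism $\lambda\colon G\to k^\times$ belongs to $\Lambda$ if and only if the automorphism $g\mapsto\lambda(g)g$ fixes $b$. So these $\lambda$ form a group. Let $G_0$ be the intersection of their kernels with $G'O^p(G)$. Then $b\in kG_0$, whence $b=b_{G_0}$ and $\Lambda$ is a crossed product of $\Lambda_{G_0}$ with $G/G_0$. Moreover $k[G/G_0]=\Lambda^{\mathrm{ab}}=A^{\mathrm{ab}}\otimes B^{\mathrm{ab}}$, so $G_0\neq G$.

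The projections $\pi$ of $\Lambda$ onto its homogeneous components commute with conjugation. Put $\mathfrak a=[A,A]\Lambda$. The $kG$-module $\Lambda/\mathfrak a=A^{\mathrm{ab}}\otimes B$ is a sum of copies of $B$, so $\pi([A,A])\subseteq\mathfrak a$ by Lemma \ref{modules}(1). Thus $\mathfrak a$ is a graded ideal. The identity component of $\Lambda/\mathfrak a$ is $1\otimes\beta(kG_0)$, and hence
\[
\dim\beta(kG_0)=\dim A^{\mathrm{ab}}\dim B/|G:G_0|.
\]
Multiplying by the symmetric formula gives $\dim\alpha(kG_0)\dim\beta(kG_0)=\dim\Lambda_{G_0}$. Since $\Lambda_{G_0}\subseteq\alpha(kG_0)\otimes\beta(kG_0)$, equality holds.
\end{proof}

We say that the splitting is \emph{focal} if every $p$-element of $G'$ lies in $N_AN_B$. Note that $P\cap N_AN_B=(P\cap N_A)(P\cap N_B)$. So for a focal splitting and $x\in P\cap G'$, the unit $\alpha(x)$ is the image of an element of $P\cap N_A$. We close the section with two properties of focal splittings. The first uses Coleman's fixed point argument \cite{Col}. The second relates units of the principal block to the $Z_p^*$-theorem, a link that goes back to Robinson \cite{Rob}.

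\begin{lemma}\label{coleman}
Suppose that the splitting is focal. Let $P_A=\{x\in P:[x,P]\le N_A\}$ and $P_B=\{x\in P:[x,P]\le N_B\}$. Then $P=P_AP_B$ and $[P_A,P_B]=1$.
\end{lemma}
\begin{proof}
We may assume that $O_{p'}(G)=1$. Then $[P_A,P_B]\le N_A\cap N_B=1$. Let $x\in P$ and $u=\alpha(x)$. For $y\in P$ we have $[u,y]=\alpha([x,y])\in P\cap N_A$. So $u$ induces an automorphism $\phi$ of $P$ of $p$-power order. The coefficients of $u\in kG$ are constant on the orbits of the action $g\mapsto yg\phi(y)^{-1}$ of $P$ on $G$. Since $\eps(u)=1$, this action has a fixed point. So $\phi$ is induced by an element of $N_G(P)$ and, having $p$-power order, by some $l\in P$. Then $[l,y]=\alpha([x,y])$ for all $y\in P$, which gives $l\in P_A$ and $xl^{-1}\in P_B$.
\end{proof}

\begin{lemma}\label{isolated}
Suppose that the splitting is focal. If $z$ is a $p$-element with $\alpha_z(z)=1$, then $z$ acts trivially on $A$ by conjugation.
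\end{lemma}
\begin{proof}
We may assume that $O_{p'}(G)=1$. Put $u=\alpha(z)\in kG$. Since $\Br_z(u)=b_{C_G(z)}$, the identity is in the support of $u$, and no other $p$-element of $C_G(z)$ is. Suppose that $u^g$ commutes with $u$, where $g\in G$. Then $u^{-1}u^g$ is a $p$-element of $\alpha(G)'$, so it equals a $p$-element $n\in N_A$. This $n$ commutes with $u$ and with $\beta(z)$, hence with $z$. The coefficient of $n^{-1}$ in $u$ is $\tau(un)=\tau(u^g)=\tau(u)\neq0$, so $n=1$. By Proposition \ref{groups}(1), $u$ is central in $\alpha(G)$, which spans $A$.
\end{proof}

\section{The focal subgroup}\label{sec:focal}

This section proves the following theorem. We first produce non-trivial elements of $N_A$ from the normal structure of $G$, and then analyze a minimal counterexample.

\begin{theorem}\label{focal}
Every splitting of a finite group is focal.
\end{theorem}

Extending scalars does not change $N_A$ and $N_B$, and we may factor out $O_{p'}(G)$. So in this section $k$ is algebraically closed and $O_{p'}(G)=1$.

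\subsection{Normal subgroups}

\begin{lemma}\label{pgroup}
If $G$ is a $p$-group, then $G$ is the central product of $C_G(A)$ and $C_G(B)$.
\end{lemma}
\begin{proof}
The two subgroups commute, because $\alpha$ and $\beta$ both kill their commutator. Let $\KK$ be a conjugacy class with $\alpha(\widehat\KK)\neq0$. The socle of the permutation module $k\KK$ is spanned by $\widehat\KK$, so $\alpha\colon k\KK\to A$ is injective. Dualizing gives a surjection $A\to k\KK$. Composing it with $\beta$ and using Lemma \ref{modules}(1), we get $\beta(\KK)\subseteq Z(B)$, that is, $\KK\subseteq C_G(B)$. Similarly $\beta(\widehat\KK)\ne0$ implies $\KK\subseteq C_G(A)$.

By Lemma \ref{modules}(2), all other class sums lie in the square of the radical of $Z(kG)$. So $Z(kG)$ is generated by class sums supported on $C_G(A)\cup C_G(B)$. In particular $\widehat G$ is supported on $C_G(A)C_G(B)$.
\end{proof}

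\begin{lemma}\label{local}
If $A$ is local and non-commutative, then $N_A\neq1$.
\end{lemma}
\begin{proof}
The group $\alpha(G)$ is a $p$-group, so $K=C_G(A)\ge N_B\ge O^p(G)$. Let $\pi\colon\Lambda\to k[G/K]$ be the natural map.

We claim that $\pi(A)=k[G/K]$. For this we may factor out $O^p(G)$ and suppose that $G$ is a $p$-group. Put $L=C_G(B)$. By Lemma \ref{pgroup}, $C_G(L)=K$. The non-trivial $L$-orbit sums lie in $I(G)^2$, so $B\subseteq (kG)^L\subseteq kK+I(G)^2$. Hence $\pi(B)\subseteq k+I(G/K)^2$, and the claim follows.

The centralizer $\mathcal C$ of $K$ in $\Lambda$ is graded by $G/K$, and its identity component is the local algebra $\mathcal C_1=Z(\Lambda_K)$. A homogeneous element of $\mathcal C$ with non-zero augmentation is a unit, because one of its powers is a unit of $\mathcal C_1$. Since $A\subseteq\mathcal C$, the claim shows that every degree contains such a unit. So the kernel of $\pi$ on $\mathcal C$ is $\mathrm{rad}(\mathcal C_1)\,\mathcal C$, and Nakayama's lemma gives $\mathcal C=\mathcal C_1A$. Therefore $\beta(\mathcal C)=\beta(\mathcal C_1)$ is commutative.

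Put $Q=P\cap K$ and $D=C_P(Q)$, a Sylow subgroup of $C_G(Q)$. The algebra $A=A(Q)$ is spanned by $\alpha(C_G(Q))=\alpha(D)$, so $D'\neq1$. For $d\in D$ let $t_d=b\,\widehat{d^K}$. This is a unit of $\mathcal C$, as $p\nmid|d^K|$. Write $t_d=dw_d$, where $w_d\in\Lambda_K$ is the sum of the set $\{[d,x]:x\in K\}$. By Proposition \ref{groups}(2), $D$ acts on $K$ as an abelian group. So $w_d$ commutes with every $d'\in D$. It also commutes with $t_{d'}$, hence with $w_{d'}$. Thus $[d,d']=[t_d,t_{d'}]$, and this commutator is killed by $\beta$. So $D'\le N_A$.
\end{proof}

In the next lemmas we regard $A$-modules and $B$-modules as $kG$-modules through $\alpha$ and $\beta$. Since we have a splitting, the outer tensor product of an $A$-module and a $B$-module is their usual tensor product as $kG$-modules. A $kG$-module that is both an $A$-module and a $B$-module is trivial.

\begin{lemma}\label{chief}
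If $[O_p(G),O^p(G)]\not\le N_B$, then $N_A\ne1$.
\end{lemma}
\begin{proof}
Recall that $[N,O^p(G),O^p(G)]=[N,O^p(G)]$ for every normal $p$-subgroup $N$. So we can choose a normal $p$-subgroup $M$ that is minimal subject to $M=[M,O^p(G)]\not\le N_B$. It is split by Lemma \ref{commutator}. Put $I=I(M)\Lambda$ and $W=k\otimes M/\Phi(M)$. For every $\Lambda/I$-module $V$ we have $I\otimes_\Lambda V\cong W\otimes V$. Moreover,
\[
I/I^2=(I_A/I_A^2\otimes B/I_B)\oplus(A/I_A\otimes I_B/I_B^2).
\]
Taking $V=k$ gives $W=W_A\oplus W_B$, with $W_A=I_A\otimes_Ak$ and $W_B=I_B\otimes_Bk$. The projection to $W_A$ sends $m\in M$ to $(\alpha(m)-1)\otimes1$. If $V$ is an $A/I_A$-module, we get $W\otimes V\cong(I_A\otimes_AV)\oplus(W_B\otimes V)$. By the Krull--Schmidt theorem,
\begin{equation}\label{cancel}
W_A\otimes V\cong I_A\otimes_AV.
\end{equation}
In particular all tensor powers of $W_A$ are $A$-modules. If $W_A=0$, then \eqref{cancel} with $V=A/\mathrm{rad}(A)$ gives $I_A=0$, that is, $M\le N_B$. So $W_A\neq0$. By symmetry the tensor powers of $W_B$ are $B$-modules, and $W_B=0$ implies $M\le N_A$. It remains to exclude $W_B\ne0$.

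In that case the kernel $M_1$ of $M\to W_B$ is a proper subgroup of $M$. By minimality $M_2=[M_1,O^p(G)]\le N_B$, so $W_A$ is a quotient of $k\otimes M/M_2\Phi(M)$. The kernel $C$ of the action of $G$ on $W_B$ centralizes $M/M_1$, and $O^p(G)$ centralizes $M_1/M_2$. Hence every composition factor of $W_A$ is a $k[G/C]$-module. By the Burnside--Brauer--Steinberg theorem it occurs in a tensor power of $W_B$. It is therefore both an $A$-module and a $B$-module, and so it is trivial. But $W$ has no trivial quotient, since $M=[M,G]$.
\end{proof}

\begin{lemma}\label{fitting}
If $F=E(G)[O_p(G),O^p(G)]$ is contained in $N_B$, then $A$ is local.
\end{lemma}
\begin{proof}
Let $Q$ be a Sylow $p$-subgroup of $F$ and put $H=O^p(C_G(Q))$. The $p'$-elements of $H$ centralize $[O_p(G),O^p(G)]$ and the quotient of $O_p(G)$ by it, so $H$ centralizes $O_p(G)$. By Proposition \ref{groups}(2), $H$ acts on $E(G)$ as a $p'$-group. The kernel of this action centralizes $E(G)O_p(G)$, so it lies in $Z(O_p(G))$ and is central in $H$. As $H=O^p(H)$, it follows that $H$ is a $p'$-group. Thus $\Lambda_{C_G(Q)}$ is local, and so is its quotient $A(Q)=A$.
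\end{proof}

\begin{lemma}\label{component}
Let $S$ be a component of $G$ with normal closure $M$. Let $D$ be the product of $C_G(M)$ and the conjugates of $S$ other than $S$, and let $Q$ be a Sylow $p$-subgroup of $D$. If $\alpha(S)\neq1$, then $\alpha_Q(S)\ne1$.
\end{lemma}
\begin{proof}
Write $\PP_R(V)$ for the projective cover of $V$ over an algebra or group $R$, and put $V_M=V/I(M)V$. Let $V$ be a simple $A$-module on which $M$ acts trivially. Then $\PP_G(V)=\PP_A(V)\otimes\PP_B(k)$, and by Clifford theory this module restricts to a sum of copies of $\PP_M(k)$. Since $M=[M,G]$ is split,
\[
\frac{\dim\PP_A(V)}{\dim\PP_A(V)_M}\cdot\frac{\dim\PP_B(k)}{\dim\PP_B(k)_M}=\dim\PP_M(k).
\]
So the first ratio does not depend on $V$. If it were $1$, then $M$ would act trivially on $\PP_A(V)$ whenever it acts trivially on $V$. As $A$ is symmetric and indecomposable, we would get $\alpha(M)=1$. Hence $I(M)\PP_A(k)\neq0$. Let $U$ be a simple quotient of this $A$-module.

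Let $S=S_1,\dots,S_r$ be the conjugates of $S$. The normal subgroup $SD$ is a quotient of $\Pi=S_1\times\dots\times S_r\times C_G(M)$. As a $k\Pi$-module, $\PP_A(k)$ is a quotient of a sum of copies of
\[
\PP_\Pi(k)=\PP_{S_1}(k)\otimes\dots\otimes\PP_{S_r}(k)\otimes\PP_{C_G(M)}(k).
\]
Every simple quotient of $I(S_i)\PP_\Pi(k)$ is trivial for the factors other than $S_i$, and it is non-trivial for the perfect group $S_i$. The restriction of $U$ to $SD$ is semisimple, and $G$ permutes the $S_i$ transitively. So this restriction has a summand on which $D$ acts trivially and $S$ does not. This summand survives in the $A(Q)$-module $U(Q)$, and hence $\alpha_Q(S)\neq1$.
\end{proof}

\subsection{Proof of Theorem \ref{focal}}

Let $G$ be a counterexample of minimal order. A component lies in, or centralizes, each normal subgroup. So minimality gives:
\begin{equation}\label{dagger}
\parbox{0.85\textwidth}{for a splitting of a group of order less than $|G|$, each component that is generated by $p$-elements is killed by one of the two projections.}
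\end{equation}

\step1 \emph{There is a quasisimple $S\trianglelefteq G$ with $P\le S$ and $Z(S)=Z(G)$. Moreover $N_A=N_B=1$, and $A$ and $B$ are not local.}

Suppose that $N_A\neq1\neq N_B$. The splittings of $G/N_A$, $G/N_B$ and $G/N_AN_B$ have the form $\bar A\otimes B$, $A\otimes\bar B$ and $\bar A\otimes\bar B$. By minimality, a $p$-element of $G'$ maps to $1$ in $\bar A$ and in $\bar B$. So its image in $G/N_AN_B$ lies in $O_{p'}(G/N_AN_B)$ and is trivial, contrary to the choice of $G$. We may therefore assume that $N_A=1$. Also $A$ is not commutative, as otherwise $G'\le N_B$. By Lemmas \ref{local}, \ref{chief} and \ref{fitting}, some component $S$ is not contained in $N_B$. Since $O_{p'}(G)=1$, it is generated by $p$-elements.

Take $D$ and $Q$ as in Lemma \ref{component}. Then $S$ is a component of $C_G(Q)$ that is killed by neither $\alpha_Q$ nor $\beta_Q$. By \eqref{dagger}, $Q\le Z(G)$. As $O_{p'}(D)=1$, this forces $D=Z(G)$. So $S\trianglelefteq G$ and $C_G(S)=Z(G)$, and $G/S$ is solvable by the Schreier conjecture. By Lemma \ref{derived} and \eqref{dagger}, $k$ is the only commutative quotient of $\Lambda$. If $p$ divided $|G:S|$, then $G$ would have a non-trivial solvable quotient $H$ with $O_{p'}(H)=1$, and $k[H/H']$ would be a quotient of $\Lambda$. Hence $P\le S$ and $Z(G)=Z(S)$.

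The perfect group $S$ acts non-trivially on some simple $A$-module and on some simple $B$-module, so $A$ and $B$ are not local. Finally, $N_B\le C_G(S)$ is a central $p$-subgroup. So $G/N_B$ has the splitting $A\otimes B/I(N_B)B$, whose factors have the same simple modules as before. By \eqref{dagger}, $N_B=1$.

\smallskip
The situation is now symmetric in $A$ and $B$. Put $Z=Z(G)$. By transfer, $Z\le P'$. The splitting of $C_G(y)$ is focal for each $y\in P\setminus Z$.

\step2 \emph{There is $y\in P\setminus Z$ with $\dim A(y)\ne\dim A(P)$.}

Otherwise the vertex of every indecomposable summand of $A$ is $Z$ or a Sylow subgroup, since all vertices contain $Z$. By Lemma \ref{modules}(3), $A$ has a Scott summand with vertex $Z$, and $B$ has a non-trivial Scott summand. This contradicts Lemma \ref{modules}(4).

\step3 \emph{Let $x$ be a $p$-element, and let $Q$ and $P_0$ be Sylow $p$-subgroups of $C_G(x)$ and $N_G(Q)$. If $Y=[x,P_0]$ is a non-trivial subgroup of $Z$, then $\alpha_Q(\widehat Y)=0=\beta_Q(\widehat Y)$.}

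Let $\KK=x^G$. The map $g\mapsto[x,g]$ is a homomorphism of $P_0$ onto $Y$ with kernel $Q$, and $\KK Y=\KK$. By Sylow's theorem, $\KK\cap C_G(Q)$ is a single $N_G(Q)$-orbit. It lies in $Z(Q)$, and the $p$-part of its size is $|P_0:Q|=|Y|$. Thus $\Br_Q(\widehat\KK)=\widehat Yu$ for a unit $u$ of $kZ(Q)$.

If $\alpha_Q(\widehat Y)\neq0$, then $\alpha(\widehat\KK)\ne0$. So in Lemma \ref{modules}(2) we have $z\neq0$, and $z'$ is a unit. For $y\in Y$, the equality $\alpha(y)z\otimes\beta(y)z'=z\otimes z'$ then shows that $\beta(y)$ is a scalar, hence $1$. This contradicts $N_A=1$.

\step4 \emph{$Z(P)\neq Z$.}

Suppose that $Z(P)=Z$. Choose $Q$ of maximal order among the Sylow $p$-subgroups of centralizers of non-central $p$-elements. Then $Q$ is not a Sylow subgroup of $G$, and it is a Sylow subgroup of $C_G(x)$ for every $x$ in the non-empty set $Z(Q)\setminus Z$. In particular $\Lambda(Q)=kZ(Q)$. Put $N=N_G(Q)$, and let $T$ be the span of the $N$-orbit sums on $Z(Q)\setminus Z$. As in Step 3, each of these sums is the Brauer image of a class sum. Therefore
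\[
kZ\oplus T=kZ(Q)^N=Z_A\otimes Z_B,\qquad\text{where }Z_A=\Br_Q(Z(A)),\ Z_B=\Br_Q(Z(B)).
\]
For every $p$-subgroup $Q_1$ with $Q<Q_1\le N$ we have $C_{Z(Q)}(Q_1)=Z$. So $\Br_{Q_1}$ maps this algebra onto $\Lambda(Q_1)=kZ$, with kernel $T$. Fix a Sylow $p$-subgroup $P_0$ of $N$. Then $\Br_{P_0}$ maps $Z_A$ onto $A(P_0)$ and $Z_B$ onto $B(P_0)$. Let $T_A$ and $T_B$ be the kernels.

If $T_A\neq0$, there is $w\in Z(A)$ with $\Br_Q(w)\neq0$ and $\Br_{Q_1}(w)=0$ for all $Q_1$ as above. Then $A$ has a Scott summand with vertex $Q$. By Lemma \ref{modules}(4) and symmetry, we may assume that $T_B=0$. Now let $Z$ act by multiplication. We have $T\cong T_A\otimes B(P_0)$, so
\[
A(P_0)\otimes T\cong T_A\otimes kZ
\]
is a free $kZ$-module. Choose $x\in Z(Q)\setminus Z$ whose coset modulo $Z$ is fixed by $P_0$. Then $Y=[x,P_0]$ is a non-trivial subgroup of $Z$. It permutes the basis of $T$ and fixes the orbit sum of $x$, so $T$ has a trivial $kY$-summand. Hence $A(P_0)$ is a free $kY$-module. This gives $\alpha_{P_0}(\widehat Y)\neq0$, and so $\alpha_Q(\widehat Y)\ne0$, contrary to Step 3.

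\step5 \emph{$P$ is non-abelian.}

Otherwise $Z=1$ and $S$ is simple. The kernels of $\alpha_P$ and $\beta_P$ on $P$ intersect trivially. They are $N_G(P)$-invariant, hence strongly closed by Burnside's fusion lemma. By Proposition \ref{groups}(4), we may assume that $\beta_P$ is injective on $P$. Let $1\ne y\in P$ and $H=C_G(y)$. Then $\beta_y$ is injective on $P$, so $\alpha_y$ kills all $p$-elements of $H'$. Since $O_{p'}(\alpha_y(H))=1$, the group $\alpha_y(H)$ is abelian. So $P$ acts trivially on $A(y)$, and $A(y)=A(P)$. This contradicts Step 2.

\smallskip
Fix $z_0\in Z(P)\setminus Z$, and write $P=P_AP_B$ by applying Lemma \ref{coleman} to $C_G(z_0)$. By Step 5 we may assume that $P_B$ is non-abelian.

\step6 \emph{There is $z\in(Z(P)\cap P')\setminus Z$ with $\alpha_P(z)=1$.}

Take $x\in Z_2(P_B)\setminus Z(P_B)$. Then $Y=[x,P]$ is a non-trivial subgroup of $Z(P)\cap P'$ with $\alpha_{z_0}(Y)=1$. So it suffices to show that $Y\not\le Z$. Suppose that $Y\le Z$. The subgroup $Q=C_P(x)$ is normal in $P$ of index $|Y|$, and $|Y|$ divides $|x^G|$. So $Q$ is a Sylow subgroup of $C_G(x)$. As $z_0\in Z(Q)$, we have $\alpha_Q(Y)=1$. Hence $\beta_Q(\widehat Y)=b_{C_G(Q)}\widehat Y\neq0$, contrary to Step 3.

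\step7 \emph{There is a strongly closed subgroup $U$ with $Z<U<P$.}

The splitting of $C_G(z)$ is focal and $z\in P'$, so $\alpha_z(z)$ is the image of an element $n\in P$. It is central, so $n\in Z(P)$, and applying $\Br_P$ gives $n=\alpha_P(z)=1$. Thus $\alpha_z(z)=1$.

Let $U$ be the kernel of the conjugation action of $P$ on $A(z)$. It contains $Z$ and $z$. For $y\in P\setminus Z$ we have $\alpha_{\GEN{y,z}}(z)=1$, so $z$ acts trivially on $A(y)$ by Lemma \ref{isolated} applied to $C_G(y)$. Hence
\[
\dim A(y)=\dim A(\GEN{y,z})\le\dim A(z),
\]
with equality if and only if $y\in U$. The number $\dim A(y)$ depends only on the conjugacy class of $y$, so $U$ is strongly closed. If $U=P$, then $\dim A(y)=\dim A(z)=\dim A(P)$ for all $y\in P\setminus Z$, contrary to Step 2.

\step8 \emph{The final contradiction.}

The group $P/Z$ is non-abelian, as $z\in P'\setminus Z$. Apply Proposition \ref{groups}(4) to $S/Z$. Together with Step 4, it shows that $Z(P)\le P'$ and that $N_S(P)$ acts irreducibly and non-trivially on $Z(P)/Z$.

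If $P_A$ is abelian, then $Z(P)\le P_B'$ is killed by $\alpha_P$, so $A(P)=k$. By \eqref{sigma}, $\Br_P(\sigma_A)\neq0$, so $\eps(\sigma_A)\ne0$. Then $\sigma_A$ is a unit and $A=k$, contrary to Step 1.

So $P_A$ is non-abelian, and Step 6 also holds for $\beta_P$. The kernels of $\alpha_P$ and $\beta_P$ on $Z(P)$ are $N_S(P)$-invariant, and by irreducibility both map onto $Z(P)/Z$. Hence both contain $[Z(P),N_S(P)]\neq1$. This is impossible, since they intersect trivially. \qed

\section{Direct factors}\label{sec:direct}

The field $k$ is again arbitrary. We first prove Theorem \ref{thmC}, and then deduce the other results of the introduction.

\subsection{Proof of Theorem \ref{thmC}}

Let $O_{p'}(G)=1$ and fix a splitting $\Lambda=A\otimes B$. We keep this factorization and change the group. Call a finite subgroup $H\le\Lambda^\times$ \emph{adapted} if $h=\alpha(h)\beta(h)$ for all $h\in H$ and the inclusion induces an isomorphism $\Lambda_H\to\Lambda$. Then $A\otimes B$ is a splitting of $H$, so everything proved for $G$ applies to $H$.

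Put $\tilde G=\alpha(G)\times\beta(G)\le\Lambda^\times$. Then $\tilde G/N_AN_B\cong(G/N_AN_B)^2$, with $G/N_AN_B$ embedded diagonally. In particular $|\tilde G:G|=|G:N_AN_B|$. By Theorem \ref{focal}, $G/N_AN_B$ is $p$-nilpotent with abelian Sylow $p$-subgroups.

\begin{lemma}\label{enlarge}
If $G\le H\le\tilde G$ and $p\nmid|H:G|$, then $H$ is adapted.
\end{lemma}
\begin{proof}
We have $\Lambda=kH/\mathfrak i$ for an ideal $\mathfrak i$. As $\Lambda$ is a projective $kG$-module, it is a projective $kH$-module. So $\mathfrak i=kHe$ for an idempotent $e$ with $e\,kH(1-e)=0$. Since $kH$ is symmetric, $e$ is central. Hence $\Lambda$ is a sum of blocks of $kH$, and it must be the principal block.
\end{proof}

\begin{lemma}\label{choice}
Suppose that $P\not\le N_AN_B$. After interchanging $A$ and $B$ if necessary, there are a power $q>1$ of $p$, a homomorphism $\chi\colon G\to\Z/q\Z$ trivial on $N_AN_B$, and $a\in P$ such that
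\[
\chi(a)=1,\qquad\alpha(a)^q=1,\qquad[\alpha(a),P]=1,\qquad\chi_*(\beta(a))\neq0.
\]
Here $\chi_*\colon kG\to k$ is the linear extension of $\chi$ modulo $p$. If $G$ is admissible, we can also arrange that $\alpha(a)\in Z(\Lambda)$.
\end{lemma}
\begin{proof}
The abelian group $P/(P\cap N_AN_B)$ is a quotient of $G/N_AN_B$. Let $q$ be its exponent, and let $\chi$ come from a surjection of it onto $\Z/q\Z$. Since $\chi_*=\chi_*\alpha+\chi_*\beta$ on $G$, we may assume that $\chi_*\beta\neq0$. With $P_A$ and $P_B$ as in Lemma \ref{coleman}, consider the subgroup
\[
U=\{x\in P_B:\alpha(x)^q=1\}.
\]

We claim that if $\psi\colon kG\to k$ is the linear extension of a homomorphism $G\to(k,+)$ and $\psi(U)=0$, then $\psi\beta=0$. For $v\in\Lambda^P$ write $\Br_P(v)=\sum_{z\in Z(P)}c_zz$. Then $\psi(v)=\sum c_z\psi(z)$, since $\psi$ kills idempotents and non-trivial $P$-orbit sums. The same formula holds for $\psi\beta$.

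Let $x\in P_B$ and take $v=\alpha(x)$. As $x^q\in P\cap N_AN_B$, the power $v^q$ is an element $n\in Z(P)\cap N_A$. From $\sum c_z^qz^q=n$ we see that $\sum_{z^q=m}c_z$ is $1$ for $m=n$ and $0$ for $m\neq n$. The elements of $Z(P)$ of order dividing $q$ lie in $U$. So $\psi(v)=\psi(z)$ for some $z\in Z(P)$ with $z^q=n$. Then $xz^{-1}\in U$, so $\psi(x)=\psi(\alpha(x))$, that is, $\psi\beta(x)=0$. Next let $x\in P_A$ and take $v=\beta(x)$. Since $Z(P)\le P_B$, we get $\psi\beta(x)=\psi\beta(v)=\sum c_z\psi\beta(z)=0$. As $P=P_AP_B$, the claim follows.

By the claim, $\chi_*$ and $\chi_*\beta$ are both non-zero on $U$. A group is not the union of two proper subgroups, so neither of them vanishes at some $a\in U$. Replacing $a$ by a power, we get $\chi(a)=1$.

Suppose that $G$ is admissible. Then so is $\alpha(G)$. This needs checking only when $G$ is $2$-constrained, and then every component of $\alpha(G)$ would lie in $N_A$, which has none. Proposition \ref{groups}(3) gives $c\in Z(\alpha(G))$ such that $c^q=1$ and $n=\alpha(a)c^{-1}$ lies in $\alpha(P)\cap\alpha(G)'$. By Theorem \ref{focal}, $n\in P\cap N_A$. Replace $a$ by $n^{-1}a$. This makes $\alpha(a)=c$ and does not change $\chi(a)$ or $\beta(a)$.
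\end{proof}

\begin{lemma}\label{twist}
In the situation of Lemma \ref{choice}, suppose that $\alpha(a)$ normalizes $G_0=\ker\chi$. Then $H=G_0\GEN{\beta(a)}$ is adapted, its Sylow $p$-subgroups are isomorphic to $P$, and $|\tilde H:H|_p<|\tilde G:G|_p$. If $\alpha(a)$ is central, then $H\cong G$.
\end{lemma}
\begin{proof}
The unit $\beta(a)=a\alpha(a)^{-1}$ normalizes $G_0$, and $\beta(a)^q=a^q\in G_0$. In $k[G/G_0]$ it maps to $1+c(a-1)$ modulo $(a-1)^2$, where $c=\chi_*(\beta(a))\neq0$. Therefore, in $\Lambda$,
\[
\sum_{j=0}^{q-1}\widehat{G_0}\,\beta(a)^j=\widehat{G_0}\,(\beta(a)-1)^{q-1}=c^{q-1}\widehat G\ne0.
\]
It follows that $|H:G_0|=q$ and that this sum is the image of $\widehat H$. As $\dim\Lambda_H=q\dim\Lambda_{G_0}=\dim\Lambda$, Lemma \ref{trace} with $t=\tau$ shows that $H$ is adapted. The map $x\mapsto x\,\alpha(a)^{-\chi(x)}$ embeds $P$ in $H$, and it is an isomorphism $G\to H$ if $\alpha(a)$ is central. Finally $H\cap A\ge N_A$ and $H\cap B\ge N_B\GEN{\beta(a)}$, so $|\tilde H:H|$ divides $|\tilde G:G|/q$.
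\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{pdec} and induction, we only have to find the groups $X_i$ when $n=2$. By Proposition \ref{straight}, we may assume that $O_{p'}(G)=1$ and that $\Lambda=A\otimes B$ is a splitting. We argue by induction on $|\tilde G:G|_p$.

Suppose that this number is $1$. By Lemma \ref{enlarge}, $\Lambda=\Lambda_{\tilde G}$. As $A$ and $B$ are quotients of $\Lambda_{\alpha(G)}$ and $\Lambda_{\beta(G)}$, they are isomorphic to these blocks. Moreover $O_{p'}(\tilde G)=1$ and $O^{p'}(\tilde G)\le N_AN_B\le G$. Proposition \ref{AD} gives $\tilde G=GC_{\tilde G}(P)$. So $G\le\alpha(G)\times\beta(G)$ is the required $p$-decomposition.

Now let $|\tilde G:G|_p>1$. If $G$ is admissible, Lemmas \ref{choice} and \ref{twist} allow us to replace $G$ by an isomorphic adapted group, and induction proves (2). For (1), note that $G$ has $p'$-index in $G\,O^p(\tilde G)$. By Lemma \ref{enlarge} we may replace $G$ by this group, which changes neither $P$ nor $|\tilde G:G|_p$. Then $O^p(\tilde G)\le N_AN_B$, so $G/N_AN_B$ is an abelian $p$-group and $\tilde G'\le N_AN_B$. Hence $\alpha(a)$ normalizes $\ker\chi$ in Lemma \ref{choice}, and Lemma \ref{twist} completes the induction.
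\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}

We need a cancellation lemma. For split local algebras it is a case of \cite[Corollary B]{Sak}.

\begin{lemma}\label{cancellation}
Let $C$ be an abelian $p$-group, and let $R_1$ and $R_2$ be algebras. If $kC\otimes R_1\cong kC\otimes R_2$, then $R_1\cong R_2$.
\end{lemma}
\begin{proof}
We may assume that $C$ is cyclic of order $q>1$. The blocks of $kC\otimes R_i$ correspond to those of $R_i$, so we may also assume that
\[
R=R_1[x_1]/(x_1^q)=R_2[x_2]/(x_2^q)
\]
has local center. Let $\partial_i$ be the derivation of $R$ with $\partial_i(R_i)=0$ and $\partial_ix_i=1$. If $w\in Z(R)$ satisfies $w^q=0$ and $\partial_iw$ is a unit, then $x_i\mapsto w$ defines an automorphism of $R$ fixing $R_i$. So $R/wR\cong R_i$. Since $Z(R)$ is local, one of $x_1$, $x_2$ and $x_1+x_2$ has this property for both values of $i$.
\end{proof}

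\begin{proof}[Proof of Theorem \ref{thmA}]
The groups $\Ab(G)$ and $\Ab(H)$ are $p$-groups, and the ``if'' parts are clear. An isomorphism $kG\to kH$ can be twisted by a linear character so that it preserves the augmentation. So in both versions we may assume that
\[
\Lambda_G\cong\Lambda_H\cong k\Ab(H)\otimes\Lambda_{\NAb(H)}.
\]
Theorem \ref{thmC} gives a $p$-decomposition $G\le X_1\times X_2$ with $\Lambda_{X_1}\cong k\Ab(H)$. As $X_1$ embeds in the units of augmentation $1$ of this algebra, it is an abelian $p$-group. Hence $X_1\cong\Ab(H)$ by Deskins' theorem \cite{Des}. Also $X_1\le O^{p'}(X_1\times X_2)\le G$, so $G=X_1\times X_2$. By the Krull--Remak--Schmidt theorem, $\Ab(H)$ is isomorphic to a direct factor of $\Ab(G)$. By symmetry $\Ab(G)\cong\Ab(H)$, and Lemma \ref{cancellation} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The ``if'' part is in Lemma \ref{pdec}. By the same lemma and induction on the order of a Sylow subgroup, $H$ has a $p$-decomposition with admissible $p$-indecomposable factors $Y_1,\dots,Y_n$. If $\Lambda_G\cong\Lambda_H$, then Theorem \ref{thmC} gives a $p$-decomposition of $G$ with $\Lambda_{X_i}\cong\Lambda_{Y_i}$. By Theorem \ref{thmC} applied to $Y_i$, this algebra is different from $k$ and has no non-trivial tensor factorization. So $X_i$ is $p$-indecomposable. The last statement follows from Lemma \ref{pdec}, since its hypotheses pass to direct factors.
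\end{proof}

\subsection{Proof of Proposition \ref{propD}}

The example uses the automorphism of $A_6$ which shows that \cite[Theorem 1.1]{GGLN} fails for $p=2$. Let $C_4=\GEN c$ and realize $G$ as
\[
\{(\sigma,c^j)\in S_6\times C_4:\operatorname{sgn}\sigma=(-1)^j\}.
\]
In a direct decomposition of $G$, one factor contains $A_6$. The other lies in $C_G(A_6)=\GEN{c^2}$ and maps onto a direct factor of $G/A_6\cong C_4$, so it is trivial.

Let $t$ be the sum of the $15$ transpositions of $S_6$, and let $b=b_{A_6}=b_{S_6}=b_G$. Over a splitting $2$-adic ring $\mathcal O$, the element $t$ acts on each irreducible representation in the principal block of $S_6$ as an odd integer $\omega$. So the lift of $(t^4-1)b$ is a sum of terms $(\omega^4-1)e_\psi$, where the $e_\psi$ are central idempotents attached to irreducible characters of $A_6$. Now $16$ divides $\omega^4-1$, while $8e_\psi\in\mathcal OA_6$. Hence $t^4b=b$ in $kA_6$.

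Thus $u=tcb$ is a central unit of $\Lambda_G$ with $u^4=b$, and it is homogeneous of degree $c$ for the grading by $G/A_6$. Therefore
\[
\Lambda_G=\bigoplus_{j=0}^3\Lambda_{A_6}u^j\cong\Lambda_{A_6}\otimes kC_4\cong\Lambda_{A_6\times C_4}.
\]
Both groups are generated by $2$-elements and have no non-trivial normal subgroup of odd order, so this is a counterexample to the statements named in the introduction. \qed

\end{document}
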